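\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega_\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Alfv\'en waves in thin domains]{Alfv\'en waves in three-dimensional thin domains: a short proof of well-posedness and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
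We study ideal incompressible magnetohydrodynamics (MHD) near a constant horizontal magnetic field in the slab $\Om=\R^2\times(-\delta,\delta)$, with slip boundary conditions. We give short, self-contained proofs of the following results of Li Xu.

(i) Small data generate global solutions, whose weighted energies and fluxes are bounded independently of $\delta\in(0,1]$.

(ii) These solutions stay close to their vertical means, and converge to two-dimensional Alfv\'en waves as $\delta\to0$, uniformly in time.

The main step is a weighted estimate for the pressure. One integration by parts and Poincar\'e's inequality reduce it to a convolution on the plane. A single ghost weight inequality then controls all derivatives of the solution. We need neither the Green function of the slab, nor the vorticity equation, nor energy identities on characteristic hypersurfaces.
\end{abstract}

\maketitle

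\section{Introduction}

Our aim is to simplify the proof of Xu's theorem \cite{Xu} on global Alfv\'en waves in the thin domain $\Om=\R^2\times(-\delta,\delta)$, $0<\delta\le1$, and of the accompanying results on the limit $\delta\to0$. The velocity $v$, the magnetic field $b$ and the total pressure $p$ of a perfectly conducting inviscid fluid in this layer obey
\begin{equation}\label{vb}
\begin{gathered}
\p_tv+v\cdot\na v+\na p=b\cdot\na b,\qquad \p_tb+v\cdot\na b=b\cdot\na v,\\
\dv v=\dv b=0,\qquad v^3|_{\p\Om}=b^3|_{\p\Om}=0.
\end{gathered}
\end{equation}
We perturb the equilibrium $v=0$, $b=e_1=(1,0,0)$. In the Els\"asser variables $z_\pm=v\pm(b-e_1)$, the system becomes
\begin{equation}\label{MHD}
\begin{gathered}
(\p_t\mp\p_1+z_\mp\cdot\na)z_\pm=-\na p,\qquad z_\pm|_{t=0}=z_{\pm,0},\\
\dv z_\pm=0,\qquad z_\pm^3|_{\p\Om}=0 .
\end{gathered}
\end{equation}
The waves $z_+$ and $z_-$ travel in opposite directions, and each nonlinear term contains one factor of each.

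\subsection{A brief review of the problem}
These waves were discovered by Alfv\'en \cite{Alfven}. In the whole space, Bardos, Sulem and Sulem \cite{BSS} constructed global small solutions in weighted H\"older spaces. He, Xu and Yu \cite{HXY} obtained global stability in weighted energy spaces by means of characteristic fluxes, and Cai and Lei \cite{CL} did so by means of Alinhac's ghost weight \cite{Alinhac}. Ghost weights have since been used for free boundary problems, together with tangential and vorticity estimates \cite{CL2}. Wei and Zhang treated a strip of fixed width in H\"older spaces \cite{WZ1}, and found a short proof on $\R^k\times\mathbb T^{d-k}$ based on a comparison principle \cite{WZ2}.

For fluids in thin domains, splitting off the vertical mean is a classical device; see Raugel and Sell \cite{RS}. Estimates for \eqref{MHD} that are uniform in $\delta$ were proved by Xu \cite{Xu}. That proof builds the Neumann Green function of $\Om$ by the method of images and derives fluxes from energy identities on characteristic regions. It then carries out three separate estimates, one for horizontal derivatives and two for the vorticity. Li \cite{Li} adapted the argument to translated weights in order to prove rigidity from infinity. We know of no other proof of the uniform estimates. Note that reflection does not reduce the problem to the periodic setting of \cite{WZ2}: the data need not satisfy $\p_3z^1_{\pm,0}=\p_3z^2_{\pm,0}=0$ on $\p\Om$, so the reflected fields need not belong to $H^2$.

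\subsection{Difficulties, observations and strategy}
There are three difficulties.

\smallskip
(1) \emph{The pressure is nonlocal, and it must be estimated with a growing weight $\omega(t,x_1)$.} Put $V=\omega\na p$. This field is tangent to the boundary, and $|\na\omega|\le\omega$. One integration by parts therefore gives $\|\na V\|\le\|\omega\Delta p\|+\|V\|$ in $L^2$. The Poincar\'e constant of $(-\delta,\delta)$ is $2\delta/\pi<1$, so the last term can be absorbed, up to the vertical mean of $\na p$. The mean solves a problem on $\R^2$ in which $\delta$ does not appear.

\smallskip
(2) \emph{Vertical derivatives do not preserve the boundary condition.} This matters if one integrates the pressure term by parts. We never do so. Our estimate for $\na p$ loses no derivative, and $\p_3\na p$ costs no power of $\delta^{-1}$. The pressure is thus a source term in a transport equation, and all derivatives of $z_\pm$ are treated alike.

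\smallskip
(3) \emph{The derivative $\p_3$ costs $\delta^{-1}$ at top order.} In the dangerous products, $\p_3z_\pm$ is paired with the component $z^3_\mp$, which gains a factor $\delta$. One tame product inequality then covers every distribution of derivatives.

\smallskip
Much of the material is borrowed. The norms and the structural observation in (3) are Xu's. The ghost weight is that of \cite{Alinhac,CL}. Estimating $\na p$ directly from its Neumann problem is the classical approach to the Euler equations \cite{BB,Temam}. The splitting of the planar kernel follows \cite{WZ2,Xu}, and the use of Young's inequality for its tail is taken from \cite{Xu}. Our contribution is the reduction in (1) and its consequence that three lemmas and one linear estimate give all the uniform bounds of \cite{Xu}. No result of \cite{Xu} is used.

\subsection{The main results}
Write $x=(x_h,x_3)$ and $z=(z^h,z^3)$. A vector field is \emph{admissible} if it is divergence free and its third component vanishes on $\p\Om$. A function is \emph{planar} if it is independent of $x_3$; for a vector field we also require the third component to vanish.

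Let $D=(\p_1,\p_2,\delta\p_3)$. For a weight $\mu>0$, set
\[
\|g\|_{k,\mu}^2=\frac1{2\delta}\sum_{|\alpha|\le k}\int_{\Om}\mu^2|D^\alpha g|^2\,dx,\qquad \|g\|_k=\|g\|_{k,1}.
\]
On planar functions these are the usual weighted Sobolev norms of $\R^2$. Fix $\sigma\in(0,\frac13)$, write $\langle u\rangle=(1+u^2)^{1/2}$, and define
\[
\rho_0=\langle x_1\rangle^{1+\sigma},\qquad \rho_\pm=\langle x_1\pm t\rangle^{1+\sigma},\qquad \phi_\pm=\rho_\pm\rho_\mp^{-1/2}.
\]
The energy and the flux are collected in the norm
\begin{equation}\label{X}
\|g\|_{X^k_\pm}^2=\sup_{t\ge0}\|g(t)\|_{k,\rho_\pm}^2+\int_0^\infty\|g(t)\|_{k,\phi_\pm}^2\,dt .
\end{equation}
Fix integers $3\le n<m$. The \emph{size} of the data is
\[
\sum_\pm\bigl(\|z_{\pm,0}\|_{m,\rho_0}+\|\p_3z_{\pm,0}\|_{n,\rho_0}\bigr).
\]

\subsubsection{Global solutions}

\begin{theorem}\label{T1}
There are $\eps_0,C>0$, depending only on $\sigma$ and $m$, with the following property. For every $\delta\in(0,1]$ and all admissible data of size at most $\eps\le\eps_0$, the system \eqref{MHD} has a unique solution
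\[
z_\pm\in C([0,\infty);H^m(\Om))\cap C^1([0,\infty);H^{m-1}(\Om)),
\]
and
\begin{equation}\label{main}
\sum_\pm\Bigl(\|z_\pm\|_{X^m_\pm}+\delta^{-1}\|z^3_\pm\|_{X^{m-1}_\pm}+\|\p_3z_\pm\|_{X^n_\pm}\Bigr)\le C\eps .
\end{equation}
Any additional $H^s$ regularity of the data persists. Planar data give planar solutions, that is, solutions of the two-dimensional system.
\end{theorem}

\begin{remark}
The energies and fluxes of \cite{Xu} are
\[
E_\pm^{(k,l)}(g)=\sup_t\|\rho_\pm\na_h^k\p_3^lg\|_{L^2(\Om)}^2,\qquad
F_\pm^{(k,l)}(g)=\int_0^\infty\|\phi_\pm\na_h^k\p_3^lg\|_{L^2(\Om)}^2\,dt,
\]
so that
\[
\|g\|_{X^j_\pm}^2\sim\sum_{k+l\le j}\delta^{2l-1}\bigl(E_\pm^{(k,l)}(g)+F_\pm^{(k,l)}(g)\bigr).
\]
Hence \cite[Theorem 1.1]{Xu} is the case $m=2N$, $n=N+2$, $N\ge5$ of Theorem \ref{T1}. The assumption made there on $\delta^{-1}z^3_{\pm,0}$ follows from the other two.
\end{remark}

\subsubsection{Approximation by the vertical mean}
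Let $Mg=\frac1{2\delta}\int_{-\delta}^\delta g\,dx_3$, and put
\[
\bar z_\pm=(Mz_\pm^h,0),\qquad w_\pm=z_\pm-\bar z_\pm .
\]
For $|s|<\delta$, let $g[s]$ be the planar function $g(t,x_h,s)$.

\begin{theorem}\label{T2}
Let $1\le k<n$. The solution of Theorem \ref{T1} satisfies
\begin{multline*}
\sum_\pm\sup_{|s|<\delta}\Bigl(\|w^h_\pm[s]\|_{X^k_\pm}+\delta^{-1}\|w^3_\pm[s]\|_{X^{k-1}_\pm}\Bigr)\\
\le C\sum_\pm\sup_{|s|<\delta}\|w^h_{\pm,0}[s]\|_{k,\rho_0}+C\delta\eps^2 .
\end{multline*}
\end{theorem}

\subsubsection{The two-dimensional limit}

\begin{theorem}\label{T3}
Let $3\le k<n$. There is $\eps_1\in(0,\eps_0]$, independent of $\delta$, with the following property. Let $z_\pm$ and $\zeta_\pm$ be the solutions with admissible data $z_{\pm,0}$ and $\zeta_{\pm,0}$, both of size at most $\eps\le\eps_1$, where $\zeta_{\pm,0}$ is planar. Then
\begin{multline}\label{error}
\sum_\pm\sup_{|s|<\delta}\Bigl(\|z^h_\pm[s]-\zeta^h_\pm\|_{X^k_\pm}+\delta^{-1}\|z^3_\pm[s]\|_{X^{k-1}_\pm}\Bigr)\\
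\le C\sum_\pm\sup_{|s|<\delta}\|z^h_{\pm,0}[s]-\zeta^h_{\pm,0}\|_{k,\rho_0}+C\delta\eps^2 .
\end{multline}
\end{theorem}

\begin{corollary}\label{C4}
Let $N\ge5$ and $(m,n,k)=(2N,N+2,N)$. For each $\delta\in(0,1]$, take admissible data on $\Om$ of size at most $\eps$, where $\eps$ is small and independent of $\delta$. Assume that, as $\delta\to0$, the rescaled data $z^h_{\pm,0}(x_h,\delta x_3)$ converge in the $\rho_0$-weighted space $H^{N+1}(\Omega_1)$ to divergence free fields $\zeta^h_{\pm,0}(x_h)$. Then the two-dimensional system has a global solution $\zeta_\pm$ with these data,
\begin{equation}\label{2D}
\sum_\pm\|\zeta_\pm\|_{X^N_\pm}\le C\sum_\pm\|\zeta_{\pm,0}\|_{N,\rho_0},
\end{equation}
the estimate \eqref{error} holds, and its left side tends to $0$ as $\delta\to0$.
\end{corollary}

Theorem \ref{T2} with $k=N$ and Corollary \ref{C4} contain Theorems 1.2 and 1.3 of \cite{Xu}.

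\medskip
\noindent{\bf Notation.} Except in Section \ref{local}, the constants in $\lesssim$ and $\sim$ depend only on $\sigma$ and on the orders of differentiation. Repeated indices are summed, and $[A,B]=AB-BA$.

\section{Weights, technical lemmas and the pressure estimate}

\subsection{Weights and products}
We work with bounded weights, so that all norms are finite a priori. Fix $\eta\in(0,1]$ and $T\le1/\eta$. \emph{From now on}
\[
\rho_\pm=\bigl(\langle x_1\pm t\rangle^{-1-\sigma}+\eta\bigr)^{-1},\qquad\phi_\pm=\rho_\pm\rho_\mp^{-1/2},
\]
\emph{and time in \eqref{X} ranges over $[0,T]$.} The weight $\rho_0$ is unchanged, so $\rho_\pm|_{t=0}\le\rho_0$. No constant will depend on $\eta$ or $T$. The stated estimates follow by letting $\eta\to0$, using Fatou's lemma, and then letting $T\to\infty$.

Source terms are measured by
\begin{equation}\label{omega}
\|G\|_{Y^k}^2=\int_0^T\|G(t)\|_{k,\omega}^2\,dt,\qquad
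\omega=\phi_+\rho_-+\rho_+\phi_-=\rho_+\rho_-^{1/2}+\rho_-\rho_+^{1/2}.
\end{equation}
Since $|u|\le\frac12\langle u\rangle^2$, we have $|\p_1\rho_\pm|\le\frac{1+\sigma}2\rho_\pm\le\frac23\rho_\pm$. Together with $\langle u\rangle\le\sqrt2\langle u-u'\rangle\langle u'\rangle$, this gives
\begin{equation}\label{weights}
|\p_1\omega|\le\omega,\qquad \omega(t,x_1)\lesssim\langle x_1-y_1\rangle^{\frac32(1+\sigma)}\omega(t,y_1).
\end{equation}
Each weight $\mu\in\{\rho_\pm,\phi_\pm,\omega\}$ also satisfies $|\p_1^j\mu|\le C_j\mu$ for all $j$. By the Leibniz rule,
\begin{equation}\label{equiv}
|\mu D^\beta g|\lesssim\sum_{\beta'\le\beta}|D^{\beta'}(\mu g)|,\qquad \|g\|_{k,\mu}\sim\|\mu g\|_k .
\end{equation}

We use the Sobolev embedding $H^2\subset L^\infty$ and Moser's inequality
\[
\|\p^\beta g\,\p^\gamma h\|_{L^2}\lesssim\|g\|_{L^\infty}\|h\|_{H^k}+\|g\|_{H^k}\|h\|_{L^\infty},\qquad|\beta|+|\gamma|\le k;
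\]
see \cite[Chapter 13, \S3]{Taylor}. Both hold on $\Omega_1$, by extension to $\R^3$. Rescaling $x_3$ turns $\|\cdot\|_k$ into the norm of $H^k(\Omega_1)$, up to a fixed factor. Hence, uniformly in $\delta$,
\begin{equation}\label{moser}
\|g\|_{L^\infty}\lesssim\|g\|_2,\qquad
\|D^\beta g\,D^\gamma h\|_0\lesssim\|g\|_2\|h\|_k+\|g\|_k\|h\|_2\quad(|\beta|+|\gamma|\le k).
\end{equation}
Define
\[
\cB_k(g,h)=\sum_{|\beta|+|\gamma|\le k}\bigl\||D^\beta g|\,|D^\gamma h|\bigr\|_{Y^0}.
\]
This quantity controls products and commutators:
\begin{equation}\label{leibniz}
\|gh\|_{Y^k}\lesssim\cB_k(g,h),\qquad \|[D^\alpha,g]h\|_{Y^0}\lesssim\cB_{k-1}(Dg,h)\quad(|\alpha|\le k).
\end{equation}

\begin{lemma}[Products of opposite waves]\label{product}
For $k\ge2$,
\begin{gather}
\cB_k(g,h)\lesssim\|g\|_{X^2_\mp}\|h\|_{X^k_\pm}+\|g\|_{X^k_\mp}\|h\|_{X^2_\pm}\lesssim\|g\|_{X^k_\mp}\|h\|_{X^k_\pm},\label{prod}\\
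\|\omega M(gh)\|_{L^2(0,T;L^1(\R^2))}\lesssim\|g\|_{X^0_\mp}\|h\|_{X^0_\pm}.\label{prod1}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{omega}, we may replace $\omega$ by $\mu\nu$, where $(\mu,\nu)$ is $(\phi_\mp,\rho_\pm)$ or $(\rho_\mp,\phi_\pm)$. Apply \eqref{moser} to $\mu g$ and $\nu h$, and use \eqref{equiv}. For $|\beta|+|\gamma|\le k$ this gives
\[
\|D^\beta g\,D^\gamma h\|_{0,\mu\nu}\lesssim\|g\|_{2,\mu}\|h\|_{k,\nu}+\|g\|_{k,\mu}\|h\|_{2,\nu}.
\]
By the Cauchy--Schwarz inequality, $\|\mu\nu M(gh)\|_{L^1(\R^2)}\le\|g\|_{0,\mu}\|h\|_{0,\nu}$. In both estimates, put the factor carrying $\phi$ in $L^2_t$ and the factor carrying $\rho$ in $L^\infty_t$.
\end{proof}

\subsection{The pressure}
Write $\dd V=(\dv V,\curl V)$. Each entry of $\na V$ is a linear combination, with constant coefficients, of the entries of $\dd V$ and $\na_hV$.

\begin{lemma}\label{divcurl}
Let $V\in H^1(\Om)$ with $V^3|_{\p\Om}=0$. Then $\|\na V\|_0=\|\dd V\|_0$. If $\dd V\in H^k$, then $V\in H^{k+1}$ and $\|\na V\|_k\lesssim\|\dd V\|_k$.
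\end{lemma}

\begin{proof}
For smooth $V$,
\[
|\na V|^2-|\dd V|^2=\dv(V\cdot\na V-V\dv V).
\]
The third component of the field in parentheses is $V^h\cdot\na_hV^3-V^3\dv_hV^h$, which vanishes on $\p\Om$. Integration and density give the identity. Applying it to horizontal difference quotients, we get $\|D^\alpha\na V\|_0=\|D^\alpha\dd V\|_0$ whenever $\alpha_3=0$. Finally, $D_3\na V$ is a linear combination of $D_3\dd V$ and $\delta\na_h\p_3V$, so
\[
\|D^\alpha D_3\na V\|_0\lesssim\|D^\alpha D_3\dd V\|_0+\|D^\alpha\na_h\na V\|_0 .
\]
Induction on the number of vertical derivatives completes the proof.
\end{proof}

\begin{lemma}[Weighted pressure estimate]\label{pressure}
Let $k\ge0$ and $\na p\in H^{k+1}(\Om)$. Suppose that
\[
-\Delta p=f,\qquad \p_3p|_{\p\Om}=0,\qquad Mf=\sum_{i,j\le2}\p_i\p_jS^{ij},
\]
with $S\in L^1(\R^2)$. Then, for $\omega=\omega(t,\cdot)$ and any $t$,
\[
\|\na p\|_{k+1,\omega}+\|\p_3\na p\|_{k,\omega}\lesssim\|f\|_{k,\omega}+\|\omega S\|_{L^1(\R^2)}.
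\]
\end{lemma}

\begin{proof}
{\bf Step 1. The vertical mean.} By the boundary condition, $\bar p=Mp$ solves $-\Delta_h\bar p=Mf$ on $\R^2$. Use a smooth cutoff to write
\[
-\frac{x_h}{2\pi|x_h|^2}=K_1+K_2,
\]
where $K_1\in L^1$ has compact support and $K_2$ is smooth, with $|\na_h^2K_2|\lesssim\langle|x_h|\rangle^{-3}$. Then
\[
\na_h\bar p=K_1*Mf+(\p_i\p_jK_2)*S^{ij},
\]
because both sides belong to $L^2$ and have Fourier transform $\mathrm i\xi|\xi|^{-2}\widehat{Mf}$. Since $\sigma<\frac13$, the function $\langle|x_h|\rangle^{-3+\frac32(1+\sigma)}$ belongs to $L^2(\R^2)$. By \eqref{weights} and Young's inequalities $L^1*L^2\subset L^2$ and $L^2*L^1\subset L^2$,
\begin{equation}\label{mean}
\|\omega\na\bar p\|_0\lesssim\|\omega f\|_0+\|\omega S\|_{L^1(\R^2)}.
\end{equation}

{\bf Step 2. Absorption.} The field $V=\omega\na p$ belongs to $H^{k+1}$, its third component vanishes on $\p\Om$, and
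\begin{equation}\label{dV}
\dd V=(-\omega f,0)+\frac{\p_1\omega}{\omega}\,(V^1,e_1\times V).
\end{equation}
The vector $(V^1,e_1\times V)$ has length $|V|$, and $|\p_1\omega|\le\omega$. Lemma \ref{divcurl} therefore gives
\[
\|\na V\|_0\le\|\omega f\|_0+\|V\|_0 .
\]
On each vertical segment, the horizontal components of $V-\omega\na\bar p$ have mean zero, and the third component vanishes at both ends. In either case Poincar\'e's inequality holds with constant $2\delta/\pi\le2/\pi$. Hence
\[
\|V\|_0\le\|\omega\na\bar p\|_0+\frac2\pi\|\p_3V\|_0\le\|\omega\na\bar p\|_0+\frac2\pi\|\omega f\|_0+\frac2\pi\|V\|_0 .
\]
We absorb the last term and conclude that $\|V\|_0$ is bounded by the right side of \eqref{mean}.

{\bf Step 3. Higher derivatives.} All derivatives of $\p_1\omega/\omega$ are bounded. By Lemma \ref{divcurl} and \eqref{dV},
\[
\|\na V\|_j\lesssim\|\omega f\|_j+\|V\|_j\qquad(0\le j\le k).
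\]
Moreover $\|V\|_{j+1}\lesssim\|V\|_0+\|\na V\|_j$, because $\delta\le1$. By induction,
\[
\|V\|_{k+1}+\|\na V\|_k\lesssim\|\omega f\|_k+\|V\|_0 .
\]
Since $\p_3V=\omega\p_3\na p$, the lemma follows from \eqref{equiv}.
\end{proof}

\subsection{Local solutions}\label{local}
The next lemma is standard. We include a proof because the domain is unbounded; the use of the projection follows Kato and Lai \cite{KL}. In this subsection only, constants may depend on $\delta$.

\begin{lemma}\label{lwp}
Let $s\ge3$ be an integer and let $z_{\pm,0}\in H^s(\Om)$ be admissible. There is $T_0>0$, depending only on $\delta$ and on a bound for $\|z_{\pm,0}\|_{H^3}$, such that \eqref{MHD} has a unique solution in $C([0,T_0];H^s)\cap C^1([0,T_0];H^{s-1})$. The pressure satisfies $\na p\in C([0,T_0];H^s)$ and
\begin{equation}\label{neumann}
-\Delta p=f:=\p_iz_+^j\p_jz_-^i=\p_i\p_j(z_+^jz_-^i),\qquad\p_3p|_{\p\Om}=0 .
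\end{equation}
Planar data give planar solutions.
\end{lemma}

\begin{proof}
Let $\PP$ be the orthogonal projection in $L^2$ onto admissible fields. Then $\PP^\perp=I-\PP$ is the projection onto gradients. The entries of $\na\PP v$ are linear combinations of those of $\curl v$ and $\PP\na_hv$. By induction, $\PP$ is bounded on every $H^s$.

For admissible $a,b\in H^s$, put $\Pi(a,b)=\PP^\perp(a\cdot\na b)$. This field is tangent to $\p\Om$, as $a\cdot\na b$ is, and $\dd\Pi(a,b)=(\p_ia^j\p_jb^i,0)$. The map $\Pi$ is symmetric, since $a\cdot\na b-b\cdot\na a$ is admissible. Lemma \ref{divcurl} and \eqref{moser} give
\begin{equation}\label{Pi}
\begin{aligned}
\|\Pi(a,b)\|_{H^s}&\lesssim\|a\|_{H^3}\|b\|_{H^s}+\|a\|_{H^s}\|b\|_{H^3},\\
\|\Pi(a,b)\|_{L^2}&\lesssim\|a\|_{L^2}\|b\|_{H^3}.
\end{aligned}
\end{equation}
Every solution has $\na p=-\Pi(z_+,z_-)$. This proves the claims about $p$, and an $L^2$ estimate for the difference of two solutions proves uniqueness.

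For existence, start from $z_\pm^{(0)}=z_{\pm,0}$. Given $z_\pm^{(j)}$, set $a_\pm=\PP z_\pm^{(j)}$ and solve
\[
(\p_t\mp\p_1+a_\mp\cdot\na)z_\pm^{(j+1)}=\Pi(a_+,a_-),\qquad z_\pm^{(j+1)}|_{t=0}=z_{\pm,0},
\]
along the characteristics, which remain in $\Om$. Let $y_s^j=\sum_\pm\|z_\pm^{(j)}\|_{H^s}$. The usual transport estimate and \eqref{Pi} give
\[
y_s^{j+1}(t)\le y_s^0+C_s\int_0^t(y_3^j+y_3^{j+1})(y_s^j+y_s^{j+1})\,d\tau .
\]
The case $s=3$ bounds the iterates in $H^3$ on an interval $[0,T_0]$ of the required kind. The inequality is then linear in $y_s$, so the iterates are bounded in $H^s$ on the same interval. By \eqref{Pi}, the $L^2$ distances $r_j$ between consecutive iterates satisfy $r_{j+1}(t)\lesssim\int_0^tr_j$. Thus the iterates converge in $C_tL^2$ to a limit $z_\pm\in L^\infty_tH^s$. Each derivative of $z_\pm$ of order at most $s$ solves a transport equation with source in $L^\infty_tL^2$, so $z_\pm\in C_tH^s$.

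With $A_\pm=\mp e_1+\PP z_\mp$, the limit equation reads
\[
\p_tz_\pm+A_\pm\cdot\na z_\pm=\PP^\perp(A_\pm\cdot\na\PP z_\pm).
\]
Hence $g_\pm=\PP^\perp z_\pm$ solves $\p_tg_\pm+\PP^\perp(A_\pm\cdot\na g_\pm)=0$. Its $L^2$ norm is conserved, so $g_\pm=0$ and $z_\pm$ solves \eqref{MHD}. Every step of the iteration preserves planar fields.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{The linearized equation}

\begin{proposition}\label{linear}
There is $c_0>0$, depending only on $\sigma$, with the following property. Let $a\in C([0,T];H^3)$ be admissible, with $\|a\|_{X^2_\mp}\le c_0$. If $g\in C([0,T];L^2)$ and $(\p_t\mp\p_1+a\cdot\na)g=G\in Y^0$, then
\[
\|g\|_{X^0_\pm}\lesssim\|g(0)\|_{0,\rho_0}+\|G\|_{Y^0}.
\]
\end{proposition}

\begin{proof}
By the symmetry $x_1\mapsto-x_1$, it suffices to treat $L=\p_t-\p_1+a\cdot\na$. Set
\[
W=\rho_+^2e^q,\qquad q=\int_{-\infty}^{x_1-t}\langle u\rangle^{-1-\sigma}\,du-2\eta t .
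\]
Since $\eta T\le1$, we have $|q|\lesssim1$ and so $W\sim\rho_+^2$. Direct differentiation gives
\[
(\p_t-\p_1)W=-2W/\rho_-,\qquad|\p_1W|\le3W .
\]
By \eqref{moser}, $\rho_-|a|\lesssim c_0$. If $c_0$ is small, it follows that $LW\le-W/\rho_-$. Therefore
\[
L(W|g|^2)\le-\frac W{\rho_-}|g|^2+2W|g||G|\le-\frac W{2\rho_-}|g|^2+2W\rho_-|G|^2 .
\]
The flow of $-e_1+a$ consists of volume preserving $C^1$ diffeomorphisms of $\Om$. We integrate the inequality along its trajectories and then over $\Om$; this requires no more regularity of $g$ than was assumed. The result follows, because $W/\rho_-\sim\phi_+^2$ and $W\rho_-\lesssim\omega^2$.
\end{proof}

\subsection{The a priori estimate}
Let $z_\pm\in C([0,T];H^m)$ solve \eqref{MHD}, with data of size at most $\eps$, and put
\[
\cX=\cX(T)=\sum_\pm\bigl(\|z_\pm\|_{X^m_\pm}+\|\p_3z_\pm\|_{X^n_\pm}\bigr).
\]

\begin{proposition}\label{apriori}
There is $C_1\ge1$, depending only on $\sigma$ and $m$, such that $\cX\le c_0$ implies $\cX\le C_1(\eps+\cX^2)$.
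\end{proposition}

\begin{proof}
{\bf Step 1. The vertical component.} We have $D_3z^3_\pm=-\delta\dv_hz^h_\pm$. Horizontal derivatives of $z_\pm^3$ vanish on $\p\Om$, so Poincar\'e's inequality bounds each of them by its $D_3$ derivative, with any weight independent of $x_3$. Consequently
\begin{equation}\label{z3}
\|z^3_\pm\|_{X^{m-1}_\pm}\lesssim\delta\cX .
\end{equation}
Put $\hat z_\pm=(z_\pm^h,\delta^{-1}z_\pm^3)$, so that $z_\pm\cdot\na=\hat z_\pm\cdot D$. By \eqref{z3} and $n<m$,
\begin{equation}\label{sizes}
\|\hat z_\pm\|_{X^{m-1}_\pm}+\delta\|\p_3z_\pm\|_{X^{m-1}_\pm}+\|\na z_\pm\|_{X^n_\pm}\lesssim\cX .
\end{equation}

{\bf Step 2. Four products.} We claim that
\begin{gather}
\cB_{m-1}(Dz_\mp,Dz_\pm)+\cB_{m-1}(Dz^3_\mp,\p_3z_\pm)\lesssim\cX^2,\label{high}\\
\cB_n(\na z_\mp,\na z_\pm)+\cB_{n-1}(D\hat z_\mp,D\p_3z_\pm)\lesssim\cX^2.\label{low}
\end{gather}
Three of these terms are bounded at once by the last expression in \eqref{prod}, using \eqref{sizes} and $3\le n<m$. For the remaining one we use the tame form of \eqref{prod}. Since $m-1\ge3$, \eqref{z3} gives $\|Dz^3_\mp\|_{X^2_\mp}\lesssim\delta\cX$, and so
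\begin{align*}
\cB_{m-1}(Dz^3_\mp,\p_3z_\pm)&\lesssim\|Dz^3_\mp\|_{X^2_\mp}\|\p_3z_\pm\|_{X^{m-1}_\pm}+\|Dz^3_\mp\|_{X^{m-1}_\mp}\|\p_3z_\pm\|_{X^2_\pm}\\
&\lesssim(\delta\cX)(\delta^{-1}\cX)+\cX^2 .
\end{align*}

{\bf Step 3. The pressure.} Using $\p_3z^3_\pm=-\dv_hz^h_\pm$, we write the source in \eqref{neumann} as
\[
f=\sum_{i,j\le2}\p_iz_+^j\p_jz_-^i+\dv_hz_+^h\,\dv_hz_-^h+\na_hz_+^3\cdot\p_3z_-^h+\na_hz_-^3\cdot\p_3z_+^h .
\]
By \eqref{leibniz} and \eqref{high}, $\|f\|_{Y^{m-1}}\lesssim\cX^2$. Next, average the divergence form of $f$ in $x_3$. The terms with $i=3$ or $j=3$ disappear, because $z^3_\pm$ and $\na_hz^3_\pm$ vanish on $\p\Om$. Thus
\[
Mf=\sum_{i,j\le2}\p_i\p_jM(z_+^jz_-^i).
\]
Lemma \ref{pressure} with $k=m-1$ and \eqref{prod1} now give
\begin{equation}\label{pest}
\|\na p\|_{Y^m}+\|\p_3\na p\|_{Y^{m-1}}\lesssim\cX^2 .
\end{equation}

{\bf Step 4. The differentiated equations.} Let $\Gamma$ be either $D^\alpha$ with $|\alpha|\le m$, or $D^\alpha\p_3$ with $|\alpha|\le n$. Then
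\[
(\p_t\mp\p_1+z_\mp\cdot\na)\Gamma z_\pm=-[\Gamma,z_\mp\cdot\na]z_\pm-\Gamma\na p .
\]
In the two cases, the commutator equals
\begin{align*}
[D^\alpha,z_\mp\cdot\na]z_\pm&=[D^\alpha,z_\mp^h]\cdot\na_hz_\pm+[D^\alpha,z^3_\mp]\p_3z_\pm,\\
[D^\alpha\p_3,z_\mp\cdot\na]z_\pm&=D^\alpha(\p_3z_\mp\cdot\na z_\pm)+[D^\alpha,\hat z_\mp]\cdot D\p_3z_\pm .
\end{align*}
By \eqref{leibniz}, these expressions are bounded in $Y^0$ by the left sides of \eqref{high} and \eqref{low}, respectively. The term $\Gamma\na p$ is bounded by \eqref{pest}. Proposition \ref{linear} gives $\|\Gamma z_\pm\|_{X^0_\pm}\lesssim\eps+\cX^2$, and we sum over $\Gamma$.
\end{proof}

\subsection{The continuity argument}
Choose $\eps_0$ so that $3C_1\eps_0\le c_0$ and $9C_1^2\eps_0\le1$. We may assume $\eps>0$. Let $[0,T^*)$ be the maximal interval of existence given by Lemma \ref{lwp}. Since the weights are bounded, $\cX(T)$ is finite and continuous in $T$, and $\cX(0)\le\eps$. By Proposition \ref{apriori}, $\cX(T)\le3C_1\eps$ implies $\cX(T)\le2C_1\eps$. Hence
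\begin{equation}\label{bound}
\cX(T)\le2C_1\eps\qquad\text{whenever }T<T^*\text{ and }T\le1/\eta .
\end{equation}
As $\eta$ is arbitrary and $\rho_\pm\ge\frac12$, the solution is bounded in $H^3(\Om)$ on $[0,T^*)$. Lemma \ref{lwp} then gives $T^*=\infty$, as well as the statements on higher regularity and on planar data. The estimate \eqref{main} follows from \eqref{bound} and \eqref{z3}. \qed

\section{Proof of Theorem \ref{T2}}

For any function $g$ and $|s|<\delta$, we have $|(g-Mg)[s]|^2\le4\delta^2M(|\p_3g|^2)$. Applying this to horizontal derivatives, and using $D_3(g-Mg)=\delta\p_3g$, we obtain
\begin{equation}\label{slice}
\|(g-Mg)[s]\|_{k,\mu}+\|g-Mg\|_{k,\mu}\lesssim\delta\|\p_3g\|_{k,\mu}
\end{equation}
for every weight $\mu$ independent of $x_3$.

Put $G_\pm=z_\mp\cdot\na z_\pm+\na p$. Then
\[
\p_3G_\pm=\p_3z_\mp\cdot\na z_\pm+\hat z_\mp\cdot D\p_3z_\pm+\p_3\na p .
\]
By \eqref{prod}, \eqref{sizes}, \eqref{pest} and \eqref{bound}, we have $\|\p_3G_\pm\|_{Y^{n-1}}\lesssim\eps^2$. On each slice,
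\[
(\p_t\mp\p_1)w_\pm^h[s]=-(G^h_\pm-MG^h_\pm)[s].
\]
By \eqref{slice}, the right side is $O(\delta\eps^2)$ in $Y^k$. We apply Proposition \ref{linear}, with $a=0$, to the derivatives of $w^h_\pm[s]$ of order at most $k$, and find
\[
\|w_\pm^h[s]\|_{X^k_\pm}\lesssim\|w^h_{\pm,0}[s]\|_{k,\rho_0}+\delta\eps^2 .
\]
Finally, $\dv_hMz^h_\pm=-M\p_3z^3_\pm=0$, so
\[
w^3_\pm[s]=-\int_{-\delta}^s\dv_hw^h_\pm[s']\,ds'.
\]
Minkowski's inequality gives $\|w^3_\pm[s]\|_{X^{k-1}_\pm}\lesssim\delta\sup_{s'}\|w^h_\pm[s']\|_{X^k_\pm}$. \qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{C4}}

In this section, the indices $i,j$ range over $\{1,2\}$.

\smallskip
{\bf Step 1. The equation for the mean.} Let $R_\pm^{ij}=M(w^i_\pm w^j_\mp)$. Since $Mw^h_\pm=0$, we have $M(z^i_\pm z^j_\mp)=\bar z^i_\pm\bar z^j_\mp+R^{ij}_\pm$. Average the horizontal part of \eqref{MHD}, written in divergence form, and subtract the equation for $\zeta_\pm$. The planar admissible fields $d_\pm=\bar z_\pm-\zeta_\pm$ satisfy
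\begin{equation}\label{diff}
(\p_t\mp\p_1+\bar z_\mp\cdot\na)d^i_\pm=-d_\mp\cdot\na\zeta^i_\pm-\p_jR^{ij}_\pm-\p_iP,
\end{equation}
where $P$ is $Mp$ minus the pressure of $\zeta_\pm$. Taking the divergence gives
\begin{equation}\label{P}
\begin{aligned}
-\Delta P&=\p_i\bar z^j_-\p_jd^i_++\p_id^j_-\p_j\zeta^i_++\p_i\p_jR^{ij}_+\\
&=\p_i\p_j\bigl(\bar z^j_-d^i_++d^j_-\zeta^i_++R^{ij}_+\bigr).
\end{aligned}
\end{equation}

{\bf Step 2. Estimate of the difference.} The operator $M$ does not increase any of our norms. By \eqref{bound} and \eqref{slice},
\[
\|\bar z_\pm\|_{X^m_\pm}+\|\zeta_\pm\|_{X^m_\pm}\lesssim\eps,\qquad\|w^h_\pm\|_{X^n_\pm}\lesssim\delta\eps .
\]
Since $k+1\le n$, Lemma \ref{product} gives
\[
\|R_\pm\|_{Y^{k+1}}+\|\omega R_\pm\|_{L^2(0,T;L^1(\R^2))}\lesssim\delta^2\eps^2 .
\]
Let $\cD=\sum_\pm\|d_\pm\|_{X^k_\pm}$. Since $3\le k<m$, the same lemma gives
\[
\cB_{k-1}(D\bar z_\mp,Dd_\pm)+\cB_k(d_\mp,D\zeta_\pm)\lesssim\eps\cD .
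\]
We apply Lemma \ref{pressure} to \eqref{P}, with $k-1$ in place of $k$, and use \eqref{prod1} for the $L^1$ term. This yields $\|\na P\|_{Y^k}\lesssim\eps\cD+\delta^2\eps^2$.

Now differentiate \eqref{diff} at most $k$ times. By \eqref{leibniz} and the preceding bounds, the commutator and the right side are $O(\eps\cD+\delta^2\eps^2)$ in $Y^0$. Proposition \ref{linear}, with $a=\bar z_\mp$, gives
\[
\cD\lesssim\sum_\pm\|d_\pm(0)\|_{k,\rho_0}+\eps\cD+\delta^2\eps^2 .
\]
If $\eps_1$ is small, the term $\eps\cD$ is absorbed.

\smallskip
{\bf Step 3. The error estimate.} We have $z^h_\pm[s]-\zeta^h_\pm=w^h_\pm[s]+d^h_\pm$ and $z^3_\pm=w^3_\pm$. Both $\|d_\pm(0)\|_{k,\rho_0}$ and $\sup_s\|w^h_{\pm,0}[s]\|_{k,\rho_0}$ are at most $2\sup_s\|z^h_{\pm,0}[s]-\zeta^h_{\pm,0}\|_{k,\rho_0}$. So \eqref{error} follows from Step 2 and Theorem \ref{T2}. This proves Theorem \ref{T3}.

\smallskip
{\bf Step 4. The limit $\delta\to0$.} In the setting of Corollary \ref{C4}, the rescaled data are bounded in the weighted space $H^m(\Omega_1)$. By weak lower semicontinuity, the planar data $\zeta_{\pm,0}=(\zeta^h_{\pm,0},0)$ have size at most $\eps$. Theorem \ref{T1} provides the global planar solution $\zeta_\pm$. The same theorem with $(m,n)$ replaced by $(N,3)$ gives \eqref{2D}, because $\p_3\zeta_{\pm,0}=0$. Theorem \ref{T3} gives \eqref{error}.

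By the Sobolev inequality in the vertical variable, the supremum on the right of \eqref{error} is bounded by a constant times the weighted $H^{N+1}(\Omega_1)$ norm of $z^h_{\pm,0}(x_h,\delta x_3)-\zeta^h_{\pm,0}(x_h)$. This tends to $0$ by assumption. \qed

\end{document}
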